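# Smooth linearization of nondegenerate singularities of integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zung proved that an analytic integrable system, consisting of $p$ commuting vector fields and $q$ first integrals in dimension $p+q$, is geometrically linearizable near a nondegenerate singular point. He conjectured the same for $C^\infty$ systems. We prove this conjecture for all $(p,q)$, with no hyperbolicity assumption. Our hypotheses are weaker than his: the linear parts are not assumed semisimple, and the first integrals may be quotients of smooth functions. In this form the integrability condition is also necessary. We deduce smooth rigidity under deformations, and a second conjecture of Zung on completely integrable vector fields.

## 1. Introduction

### 1.1. Previous results

Throughout, smooth means $C^\infty$. A map is *flat* on a set if it vanishes there with all its derivatives.

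An integrable system of type $(p,q)$ consists of $p$ commuting vector fields and $q$ common first integrals on a manifold of dimension $p+q$, each family being independent almost everywhere. *Geometric equivalence* allows a change of coordinates and a recombination of the fields by an invertible matrix of first integrals.

A fixed point is *nondegenerate* if the linear parts of the fields are semisimple and independent, and the lowest nonconstant homogeneous parts of the integrals are functionally independent. A singular point of positive rank is nondegenerate if it becomes a nondegenerate fixed point after reduction by the nonvanishing fields.

Zung [15, Theorems 4.3 and 4.5] proved that near a nondegenerate singular point an analytic system is geometrically equivalent to the product of a linear system and a constant one. His Conjecture 5.1 asserts the same for smooth systems. To my knowledge, the best results on it are the following.

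* Zung [15] proved it for type $(n,0)$.
* Jiang [7], using a theorem of Chaperon [2, 3], proved it for *weakly hyperbolic* systems. Weak hyperbolicity means that the convex hull of the real parts of any $p$ weights avoids $0$. It excludes zero weights, purely imaginary weights, and even the linear part $(x_1\partial_{x_1}-y_1\partial_{y_1},\,x_2\partial_{x_2}-y_2\partial_{y_2})$. The smooth result of Jiang and Stolovitch [9] for diffeomorphisms has the same restriction.
* Zung [16] proved it for type $(1,n-1)$ under an extra condition: if $0$ is an eigenvalue of multiplicity $k$, then $k$ of the integrals have independent differentials at the point. He removed this condition for $n=2$ and conjectured that it is always redundant.
* For Hamiltonian systems there is Eliasson's theorem [5]; see also [13].

### 1.2. New results

Let $V=\mathbb R^m$, $\mathfrak g=\mathbb R^p$ and $q=m-p$. Let $X_1,\dots,X_p$ be commuting germs of smooth vector fields vanishing at $0\in V$. Write $X_v=\sum v_jX_j$, also when $v$ is a $\mathfrak g$-valued function.

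Let $Y_v$ be the semisimple part of $DX_v(0)$, viewed both as a matrix and as a linear vector field. The $Y_v$ commute and depend linearly on $v$. In suitable complex linear coordinates,
$$Y_v=\sum_{j=1}^m w_j(v)\,z_j\partial_{z_j}.$$
The forms $w_j\in\mathfrak g_{\mathbb C}^*$ are the *weights*. Let $\Gamma$ be the additive group they generate.

A *quotient integral* is a pair $(P,Q)$ of real smooth germs such that $\omega=Q\,dP-P\,dQ$ vanishes on every $X_v$. It represents the function $P/Q$. An ordinary first integral $F$ corresponds to $(F,1)$. We call $q$ quotient integrals *formally independent* if
$$\Omega=\omega_1\wedge\dots\wedge\omega_q$$
is not flat at $0$. For $q=0$ we put $\Omega=1$.

**Theorem 1.** *Assume that $Y_1,\dots,Y_p$ are linearly independent over $\mathbb R$. The following are equivalent.*

*(a) There are $q$ formally independent quotient integrals.*

*(b) The group $\Gamma$ has rank $p$, and after a smooth change of coordinates tangent to the identity,*
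$$X_v=Y_{fv},\qquad Y_vf=0\qquad(v\in\mathfrak g),$$
*for a smooth germ $f:V\to GL(\mathfrak g)$ with $f(0)=I$.*

**Corollary 2 (Conjecture 5.1 of [15]).** *Near a nondegenerate singular point of any rank, a smooth integrable system of any type is smoothly geometrically equivalent to the product of a nondegenerate linear system and a constant system.*

**Corollary 3 (the conjecture of [16]).** *Let $X$ be a smooth vector field vanishing at $0\in\mathbb R^m$, whose linear part $Y$ is not nilpotent. Suppose it has smooth first integrals $F_1,\dots,F_{m-1}$ with $dF_1\wedge\dots\wedge dF_{m-1}$ not flat at $0$. Then $Y$ is semisimple, and in suitable smooth coordinates $X=fY$, with $Yf=0$ and $f(0)=1$.*

**Corollary 4 (smooth rigidity).** *Consider a smooth family, with parameter $\theta\in(\mathbb R^d,0)$, of $p$ commuting fields $X^\theta_j$ and $q$ quotient integrals. Suppose that at $\theta=0$ it satisfies the hypothesis and condition (a) of Theorem 1, with these integrals. Then in a smooth family of coordinate systems,*
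$$X_v^\theta=Y_{f(z,\theta)v},\qquad Y_vf=0,\qquad f(0,0)=I,$$
*where $Y$ is the linear part of $X^0$.*

Formal independence cannot be replaced by independence almost everywhere. Put $u=xy$. The field $x\partial_x-(1+u)y\partial_y$ has the smooth first integral equal to $xe^{-1/u}$ for $u>0$, to $yu^{-1}e^{1/u}$ for $u<0$, and to $0$ for $u=0$. It has no nonconstant formal first integral, so (b) fails.

### 1.3. Method

We solve the linearization equations to infinite order along a growing union of coordinate subspaces, until the union is all of $V$.

Propagating infinite contact along contracting directions goes back to Sternberg [12] and Nelson [11]. For several commuting fields it was used by Dumortier–Roussarie [4] and Chaperon [2].

The main difficulty is a subspace that cannot be reached in this way. There we take three steps.

1. A rescaling argument and Bézout's inequality show that the singular locus of the linear model persists (§5).
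2. The integrals and a Hartogs-type argument produce real and imaginary period functions as formal series along the subspace (§6).
3. Bochner averaging [1] and the minimal vectors of Kempf–Ness [10] give the linearization along the subspace (§7).

Building a torus action from period functions is Zung's idea in the analytic case [14]. The use of a nonflat Jacobian to close orbits appears in [16]. The formal result in §2.3 is essentially known [8, 15], and we include its proof.

## 2. Preliminaries

Suppose (b) holds. The integer relations among the weights form a lattice of rank $q$. A basis gives $q$ invariant Laurent monomials with independent differentials. Among their real and imaginary parts there are $q$ independent real rational functions. This proves (a).

From now until the end of §7, assume (a). Write $\phi^v$ for the time-one map of $X_v$, and $e^v=\exp Y_v$. Neighbourhoods of $0$ will be shrunk finitely many times.

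We use two elementary facts. A product of germs that are not flat at a point is not flat there. A germ that is not flat at $0$ is nowhere flat near $0$, so it is nonzero on a dense open set.

### 2.1. Quotient integrals along orbits

Put $G_i(z,z')=P_i(z')Q_i(z)-P_i(z)Q_i(z')$.

**Lemma 2.1.** *For $v$ in a bounded set and $z$ near $0$, we have $G_i(z,\phi^vz)=0$.*

*Proof.* Put $P(s,z)=P_i(\phi^{sv}z)$ and $Q(s,z)=Q_i(\phi^{sv}z)$. Then $Q\,\partial_sP=P\,\partial_sQ$. The function $Q$ is nowhere flat, since $Q_i$ is not flat at $0$.

Suppose $Q(\cdot,z)$ is flat at some $s$. Choose a derivative $\partial_s^k\partial_z^\alpha Q$ that is nonzero at $(s,z)$, with $|\alpha|$ minimal. Then $\alpha\neq0$. Removing one $z$-derivative gives a function $R$ with $R=\partial_sR=0$ and $dR\ne0$ at $(s,z)$. So $z$ is a critical value of the projection to $V$ of the hypersurface $\{R=0,\ dR\neq0\}$.

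There are countably many possible $R$. By Sard's theorem, for almost every $z$ all zeros of $Q(\cdot,z)$ have finite order. For such $z$, the ratio $P/Q$ is constant between zeros, and comparison of Taylor series shows that the constants agree across each zero. This proves the identity for almost every $z$, and continuity gives it for all $z$. ∎

### 2.2. A reduction

The multivector $X_1\wedge\dots\wedge X_p$ is not flat at $0$. Indeed, choose $p$ independent weights and, for each, a common eigenform of the commuting matrices $DX_v(0)$ with that weight. Pairing the linear parts with these $p$ forms gives a determinant equal to a nonzero constant times the product of the forms.

**Lemma 2.2.** *It suffices to prove (b) under the additional assumption*

**(R)** *for each $j$, the weights $w_k$ with $k\ne j$ span $\mathfrak g_{\mathbb C}^*$.*

*Proof.* On $V\times\mathbb R$ consider the commuting fields
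$$\hat X_v=X_v+(\operatorname{div}X_v)\,s\partial_s .$$
Their weights are $w_1,\dots,w_m$ and $\sum w_j$. These satisfy (R) and generate $\Gamma$. We need one more quotient integral, which comes from the Jacobi multiplier.

Let $\nu$ be the contraction of the standard volume form with $X_1\wedge\dots\wedge X_p$. Then $\mathcal L_{X_v}\nu=(\operatorname{div}X_v)\nu$. On a dense open set,
$$d(P_1/Q_1)\wedge\dots\wedge d(P_q/Q_q)=\rho\,\nu$$
for a function $\rho$. The left side is invariant, so $X_v\rho=-\rho\operatorname{div}X_v$ and $\hat X_v(s\rho)=0$.

Choose a coefficient $\nu_J$ that is not flat at $0$. Since $\Omega_J\nu=\nu_J\Omega$, the coefficient $\Omega_J$ is not flat either. The pair
$$P_{q+1}=s\,\Omega_J,\qquad Q_{q+1}=\nu_J\prod_{i\le q}Q_i^2$$
represents $s\rho$, so it is a quotient integral. The part of $\Omega\wedge\omega_{q+1}$ containing $ds$ is $Q_{q+1}\Omega_J\,\Omega\wedge ds$, which is not flat.

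Suppose (b) holds for $\hat X$, with coordinates $(z',s')$ and matrix $f$. Then $\hat X_vz'=Y_{fv}z'$ and $\hat X_vf=0$. Restricting $z'$ and $f$ to the invariant hyperplane $s=0$ proves (b) for $X$. ∎

We assume (R) from now on.

### 2.3. The formal normal form

**Lemma 2.3.** *The group $\Gamma$ has rank $p$, and the equations in (b) hold at the level of real formal power series. In particular $DX_v(0)=Y_v$.*

*Proof.* We work with Taylor series. Choose $v_*\in\mathfrak g$ on which no nonzero element of $\Gamma$ vanishes. Put $X_{v_*}$ in Poincaré–Dulac normal form by a real formal change of coordinates tangent to the identity.

On each finite jet algebra, $Y_{v_*}$ is now the semisimple part of the derivation $X_{v_*}$, so it commutes with every $X_v$. By the choice of $v_*$, it follows that $[Y_u,X_v]=0$ for all $u,v$.

Let $\mathcal N=X_{v_*}-Y_{v_*}$ be the nilpotent part. Decompose one of our quotient integrals into weight components, $P=\sum P_\chi$ and $Q=\sum Q_\chi$. Lemma 2.1 gives
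$$\sum_\chi e^{s\chi(v_*)}\big[(e^{s\mathcal N}P_\chi)Q-P(e^{s\mathcal N}Q_\chi)\big]=0 .$$
In each jet algebra the sum is finite and the brackets are polynomials in $s$. Hence each bracket vanishes. Thus $P/Q=P_\chi/Q_\chi$ whenever $Q_\chi\neq0$.

Consequently, for every additive map $\mu:\Gamma\to\mathbb C$, the field $\sum\mu(w_j)z_j\partial_{z_j}$ annihilates all the $P_i/Q_i$. Over the fraction field of $\mathbb C[[z]]$, these fields span a space of dimension $\operatorname{rank}\Gamma$, which contains the $Y_v$. The common kernel of the $\omega_i$ has dimension $p$. So $\operatorname{rank}\Gamma=p$, and $X_v=Y_{fv}$ for a unique matrix $f$ over the fraction field.

The $j$-th component of $X_v$ is $z_jw_j(fv)$. So $(\prod_{j\in\mathcal B}z_j)f$ is a power series whenever $(w_j)_{j\in\mathcal B}$ is a basis. By (R), any given index is omitted by some basis. Hence $f$ is a power series. It is real by uniqueness, and $[Y_u,X_v]=0$ gives $Y_uf=0$. Finally, $DX_v(0)=Y_{f(0)v}$ is semisimple, so it equals $Y_v$ and $f(0)=I$. ∎

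### 2.4. The linear model

Let $\mathfrak k\subset\mathfrak g$ be the subspace on which all weights are imaginary, and $\mathfrak a$ the subspace on which they are real. Put
$$\Lambda=\{\ell\in\mathfrak g_{\mathbb C}: e^\ell=I\}.$$
By Lemma 2.3, a $\mathbb Z$-basis of $\Gamma$ is a basis of $\mathfrak g_{\mathbb C}^*$. So the common kernel of any set of weights is spanned by elements of $\Lambda$.

This applies to $\mathfrak b_{\mathbb C}$, where $\mathfrak b=\{v:Y_vz=0\}$ is the isotropy algebra of a point $z\in V$. The group $\Lambda\cap\mathfrak b_{\mathbb C}$ is stable under conjugation. Writing $2\ell=(\ell+\bar\ell)+(\ell-\bar\ell)$, we obtain
$$\mathfrak b=(\mathfrak b\cap\mathfrak k)\oplus(\mathfrak b\cap\mathfrak a),$$
where $\mathfrak b\cap\mathfrak k$ and $i(\mathfrak b\cap\mathfrak a)$ are spanned over $\mathbb R$ by elements of $\Lambda$. Taking $z=0$ gives $\mathfrak g=\mathfrak k\oplus\mathfrak a$.

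Decompose $V=\bigoplus V_i$ into irreducible real summands, of dimension $1$ or $2$. Choose an inner product for which they are orthogonal and $\mathfrak k$ acts by skew-symmetric maps. An element $v\in\mathfrak a$ acts on $V_i$ by a real scalar $\lambda_i(v)$.

A *coordinate subspace* is a subspace $V_I=\bigoplus_{i\in I}V_i$. An *arrangement* is a nonempty union of coordinate subspaces. There are finitely many arrangements.

For a coordinate subspace $L$, write $z=(x,y)\in L\times L^\perp$. A *series along $L$* is a formal series $\sum c_\alpha(x)y^\alpha$ whose coefficients are smooth on a common ball about $0$. We use Borel's lemma in the following form.

**(B)** *Let $S$ be an arrangement. If all the $c_\alpha$ are flat on $S\cap L$, then near $0$ the series is the Taylor series along $L$ of a smooth function flat on $S$.*

Indeed, the usual sum $\sum c_\alpha(x)y^\alpha\chi(y/\epsilon_\alpha)$, with a cutoff $\chi$ and small $\epsilon_\alpha$, is flat on $(S\cap L)\times L^\perp$. This set contains $S$.

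## 3. Good arrangements

On $\tilde V=V\times\operatorname{End}\mathfrak g$ consider the commuting fields
$$\tilde X_v(z,A)=(X_{Av}(z),0).$$
We study smooth germs $H=(h,g):V\to\tilde V$ with $h(0)=0$, $Dh(0)=I$ and $g(0)=I$. The *defect* of $H$ is
$$E_v=DH\cdot Y_v-\tilde X_v\circ H=\big(Dh\cdot Y_v-X_{gv}(h),\ Y_vg\big).$$
An arrangement $S$ is *good* if, for some such $H$, all the $E_v$ are flat on $S$ near $0$. This property of $H$ is preserved when we add to $H$ a map flat on $S$.

By Lemma 2.3 and Borel's lemma, $\{0\}$ is good. If $V$ is good, then (b) holds in the chart $h$, with $f=g^{-1}$. **It remains to prove that $V$ is good.**

### 3.1. Transport along orbits

Let $H$ have defect flat on $S$. Multiply the fields $\tilde X_v$ by one compactly supported cutoff, equal to $1$ on an open neighbourhood $\mathcal U$ of $(0,I)$. Let $\tilde\phi^v$ be their time-one maps. Fix a small ball $B$ about $0$ with $H(\bar B)\subset\mathcal U$. Define
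$$H^v(z)=\tilde\phi^{-v}(H(e^vz)),\qquad E^v_u(z)=D\tilde\phi^{-v}(H(e^vz))\,E_u(e^vz).$$

By Gronwall's inequality, the derivatives of $\tilde\phi^v$ of orders $1$ to $k$, in the point and in $v$, are bounded by $C_ke^{C_k|v|}$. Therefore, if $z,e^vz\in B$ and $|\beta|\le k$,
$$|\partial_{z,v}^\beta E_u^v(z)|\le C_{k,n}\,|u|\,e^{A_k|v|}\operatorname{dist}(e^vz,S)^n\qquad\text{for all }n. \tag{3.1}$$
The constant $A_k$ does not depend on $n$.

If $e^{sv}z\in B$ for $0\le s\le1$, differentiating $H^{sv}$ in $s$ gives
$$H^v(z)-H(z)=\int_0^1E_v^{sv}(z)\,ds. \tag{3.2}$$

The trajectory that defines $H^v(z)$ is $s\mapsto H^{sv}(e^{(1-s)v}z)$, for $0\le s\le1$. Suppose it stays in $\mathcal U$, where the fields commute. Then, near $(z,v)$,
$$DH^v\cdot Y_u-\tilde X_u\circ H^v=E_u^v,\qquad \partial_vH^v\cdot u=E_u^v. \tag{3.3}$$

### 3.2. Attracted subspaces

**Lemma 3.1.** *Let $S$ be good. Let $v\in\mathfrak a$ satisfy $\lambda_i(v)\le0$ for all $i\in I$, and put $I_0=\{i\in I:\lambda_i(v)=0\}$. If $V_{I_0}\subset S$, then $S\cup V_I$ is good.*

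*Proof.* There is $\mu>0$ such that, for $x\in V_I$ and $s\ge0$,
$$|e^{sv}x|\le|x|,\qquad\operatorname{dist}(e^{sv}x,S)\le e^{-\mu s}|x|.$$
Take $n$ large in (3.1). Every derivative of $E_u^{sv}$ at $x\in V_I\cap B$ is then $O(e^{-s}|x|)$.

By (3.2), $H^{Tv}-H=\int_0^TE_v^{sv}\,ds$. So the Taylor series of $H^{Tv}$ along $V_I$ converge as $T\to\infty$, coefficientwise in $C^\infty$, to a series $H'$. The coefficients of $H'-H$ are flat on $S\cap V_I$.

Also $H^{Tv}(x)-H(x)=O(|x|)$ uniformly in $T$. So the defining trajectories stay in $\mathcal U$ when $x$ is small. By (3.3), the defect of $H'$ is the limit of the series $E_u^{Tv}$, which is zero. Apply (B) to $H'-H$. ∎

## 4. Choosing the next subspace

Let $S$ be a maximal good arrangement, and suppose $S\neq V$. Among the isotropy algebras, for the linear action, of points outside $S$, choose a maximal one $\mathfrak b$. Put
$$W=\{z:Y_bz=0\ \text{for all }b\in\mathfrak b\},\qquad N=W^\perp,\qquad\Sigma=S\cap W.$$
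Then $W$ is a coordinate subspace not contained in $S$, and $W\setminus\Sigma$ is dense in $W$. **We shall prove that $S\cup W$ is good**, contradicting maximality.

Write $z=(x,y)\in W\times N$. Using $h$ as a chart, assume $H=(\mathrm{id},g)$, and put $Z_v=X_{gv}$. Then
$$Z_v-Y_v\ \text{ and }\ Y_vg\ \text{ are flat on }S. \tag{4.1}$$
This is preserved if we change $g$ or the coordinates by maps flat on $S$.

Let $\mathcal I$ be the family of sets $I$ with $V_I\subset W$ and $V_I\not\subset S$. For $x\in W$, with components $x_i\in V_i$, put
$$\delta(x)=\max_{I\in\mathcal I}\ \min_{i\in I}|x_i|.$$
This is the distance from $x$ to $\Sigma$ in the norm $\max|x_i|$. Indeed, a point of $W$ lies in $\Sigma$ exactly when it has a zero component in each $I\in\mathcal I$.

**Lemma 4.1.**

1. *If $\mathfrak c\subset\mathfrak g$ is a subspace with $\mathfrak c\cap\mathfrak b=0$, then $|Y_cx|\ge C^{-1}\delta(x)|c|$ for $c\in\mathfrak c$ and $x\in W$.*
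2. *If $I\in\mathcal I$, $v\in\mathfrak a$ and $\lambda_i(v)\le0$ for all $i\in I$, then $v\in\mathfrak b$.*
3. *There are $C,M$ such that $\delta(e^vx)^M\le C\delta(x)$ whenever $v\in\mathfrak a$ and both $x$ and $e^vx$ lie in the unit ball of $W$.*

*Proof.* By maximality of $\mathfrak b$, the kernel of the action on $V_I$ is exactly $\mathfrak b$ for each $I\in\mathcal I$. Applying this to the $I$ that realizes $\delta(x)$ gives (1).

In (2), suppose $v\notin\mathfrak b$, and define $I_0$ as in Lemma 3.1. The points of $V_{I_0}$ have isotropy strictly larger than $\mathfrak b$, so they lie in $S$. Then $S\cup V_I$ is good, a contradiction.

For (3), recall Stiemke's lemma: a subspace of $\mathbb R^I$ that meets the nonnegative orthant only at $0$ is orthogonal to a strictly positive vector. By (2), for each $I\in\mathcal I$ there are numbers $\mu_{I,i}\ge1$ with $\sum_{i\in I}\mu_{I,i}\lambda_i=0$. The function
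$$\pi(x)=\sum_{I\in\mathcal I}\prod_{i\in I}|x_i|^{\mu_{I,i}}$$
is $\mathfrak a$-invariant. On the unit ball it satisfies $\delta^M\le\pi\le C\delta$. ∎

Call a smooth function of $x\in W$ *negligible* if it is flat on $\Sigma$. Call a series negligible if its coefficients are. A smooth function off $\Sigma$ whose derivatives are all $O(\delta^n)$, for every $n$, extends by zero to a negligible function.

Call a smooth function off $\Sigma$ *moderate* if each of its derivatives is $O(\delta^{-n})$ for some $n$. The product of a moderate function and a negligible function is negligible.

**Lemma 4.2.** *Let $\mathcal G(x,u)$ be a smooth germ from $W\times\mathbb R^k$ to $\mathbb R^k$. Suppose that $\mathcal G(x,0)$ is negligible and that $\partial_u\mathcal G(x,0)^{-1}=O(\delta^{-2})$ off $\Sigma$. Then there is a unique negligible germ $u(x)$ with $\mathcal G(x,u(x))=0$. The matrix $\partial_u\mathcal G(x,u(x))^{-1}$ is moderate.*

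*Proof.* For small $x\notin\Sigma$, consider the map
$$u\mapsto u-\partial_u\mathcal G(x,0)^{-1}\mathcal G(x,u)$$
on the ball $|u|\le\delta^3$. It has Lipschitz constant $O(\delta)$, and it moves $0$ by $O(\delta^n)$ for every $n$. So it has a unique fixed point $u(x)$, which is $O(\delta^n)$ for every $n$. At this point $(\partial_u\mathcal G)^{-1}=O(\delta^{-2})$, so $u$ is smooth off $\Sigma$.

Differentiating the equation expresses $\partial_u\mathcal G\cdot\partial^\beta u$ as $-(\partial_x^\beta\mathcal G)(x,u(x))$ plus terms that each contain a lower derivative of $u$. By induction, all derivatives of $u$ are $O(\delta^n)$ for every $n$. The remaining assertions follow. ∎

Fix a complement $\mathfrak c$ of $\mathfrak b$ in $\mathfrak g$, and let $r=\dim\mathfrak c$. Define
$$\vartheta_x:V\to\mathfrak c^*\cong\mathbb R^r,\qquad\vartheta_x(\xi)(c)=\langle\xi,Y_cx\rangle,$$
and extend it complex linearly. By Lemma 4.1(1), the Gram matrix $\mathcal A(x):c\mapsto\vartheta_x(Y_cx)$ has inverse $O(\delta^{-2})$. Near $0$, the same holds for any negligible perturbation of it.

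Let $y_j$ be eigencoordinates on $N_{\mathbb C}$, with weights $w_j$. The restrictions of these weights to $\mathfrak b$ are nonzero and span $\mathfrak b_{\mathbb C}^*$. Call a set $\mathcal B$ of these indices a *basis* if the corresponding restrictions form a basis. By (R), each index is omitted by some basis.

## 5. The singular locus persists

We first show that rescaled limits of the system have algebraic orbits. We use three standard facts about complex affine varieties [6]:

* An irreducible component of the zero set of $q$ polynomials of degree at most $d$ has degree at most $d^q$.
* Taking the closure of a linear image does not increase the degree.
* A proper irreducible subvariety of degree at most $D$ lies in a hypersurface of degree at most $D$.

**Lemma 5.1.** *Let $z_n\to0$, $\eta_n\to0^+$ and $v_{n,1},\dots,v_{n,p}\in\mathfrak g$. Suppose that the fields*
$$\zeta\mapsto\eta_n^{-1}X_{v_{n,j}}(z_n+\eta_n\zeta)$$
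*converge in $C^1_{\rm loc}$ to affine fields $\xi_j$ with $\xi_1\wedge\dots\wedge\xi_p\not\equiv0$. Then, for $\zeta_0$ in a dense open subset of $V$, any $p+1$ complex linear forms are algebraically dependent on the local orbit of $\zeta_0$ under the commuting fields $\xi_j$.*

*Proof.* Let $\Omega$ have a nonzero derivative of order $k$ at $0$. Regard $\Omega$ as a function with values in $\bigwedge^qV^*$. Let $T_n$ be the Taylor polynomial of degree $k$ of $\zeta\mapsto\Omega(z_n+\eta_n\zeta)$. Its coefficient norm satisfies $\|T_n\|\ge C^{-1}\eta_n^k$. Along a subsequence, $T_n/\|T_n\|$ converges to a polynomial $T\neq0$. Hence
$$\Omega(z_n+\eta_n\zeta)/\|T_n\|\to T(\zeta),$$
and the $\xi_j$ lie in the kernel of $T$.

Let $P_{i,n},Q_{i,n}$ be the Taylor polynomials of degree $k+1$ of $P_i,Q_i$ at $z_n$. Let $\Omega_n$ be the form built from them. For bounded $\zeta$,
$$(\Omega_n-\Omega)(z_n+\eta_n\zeta)=O(\eta_n^{k+1}).$$
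So the polynomials $\Omega_n(z_n+\eta_n\zeta)/\|T_n\|$, which have bounded degree, also converge to $T$.

Take $\zeta_0$ where neither $T$ nor $\xi_1\wedge\dots\wedge\xi_p$ vanishes. On a fixed neighbourhood of $\zeta_0$, for large $n$, the map
$$\zeta\mapsto\big([P_{i,n}:Q_{i,n}](z_n+\eta_n\zeta)\big)_{i\le q}\in(\mathbb{RP}^1)^q$$
is a submersion. The tangent planes of its fibres converge smoothly to the span of the $\xi_j$. So the local fibres $\mathcal L_n$ through $\zeta_0$ converge, as graphs over a fixed ball, to the local orbit $\mathcal L$ of $\zeta_0$.

The connected analytic manifold $\mathcal L_n$ lies in the zero set of $q$ polynomials of degree at most $k+1$, whose differentials are independent at $\zeta_0$. Hence it lies in an irreducible variety of dimension $p$ and degree at most $(k+1)^q$.

Given a linear map $V_{\mathbb C}\to\mathbb C^{p+1}$, some polynomial of degree at most $(k+1)^q$ and norm $1$ therefore vanishes on the image of $\mathcal L_n$. A subsequential limit of these polynomials is nonzero and vanishes on the image of $\mathcal L$. ∎

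**Proposition 5.2.** *After changing $g$ and the coordinates by maps flat on $S$, the fields $Z_b$, $b\in\mathfrak b$, vanish on $W$, and all the $X_v$ are tangent to $W$.*

*Proof.* If $\mathfrak b=0$, then $W=V$ and there is nothing to prove. Otherwise choose $b_*\in\mathfrak b$ with $Y_{b_*}$ invertible on $N$. A superscript $N$ denotes the $N$-component.

*The candidate locus.* Consider the following equations for $(y,c)\in N\times\mathfrak c$:
$$Z^N_{b_*+c}(x,y)=0,\qquad\vartheta_x\big(Z_{b_*+c}(x,y)\big)=0.$$
At $(y,c)=0$, the left sides are negligible by (4.1). Their Jacobian there is a negligible perturbation of $\operatorname{diag}(Y_{b_*}|_N,\mathcal A(x))$. Lemma 4.2 gives a negligible solution $(y(x),c(x))$. Put $z(x)=(x,y(x))$.

The linear equations
$$\vartheta_x\big(Z_{b+\gamma(x)b}(z(x))\big)=0\qquad(b\in\mathfrak b)$$
determine a negligible linear map $\gamma(x):\mathfrak b\to\mathfrak c$, and $\gamma(x)b_*=c(x)$. Define a negligible linear map $a(x):\mathfrak b\to V$ by
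$$a(x)b=Z_{b+\gamma(x)b}(z(x)).$$
Its image is orthogonal to $Y_{\mathfrak c}x$, and $a(x)b_*\in W$.

*We claim that $a=0$ near $0$.* Otherwise there are $x_n\to0$, outside $\Sigma$, with $\eta_n=\|a(x_n)\|>0$. Put $z_n=z(x_n)$. Choose $c_{n,1},\dots,c_{n,r}\in\mathfrak c$ such that the vectors $Y_{c_{n,k}}x_n$ are orthonormal. Then $|c_{n,k}|\le C/\delta(x_n)$. Along a subsequence,
$$a(x_n)/\eta_n\to\alpha\neq0,\qquad Y_{c_{n,k}}x_n\to\xi_k\in W.$$
The vectors $\xi_k$ are orthonormal and orthogonal to the image of $\alpha$.

Rescale as in Lemma 5.1. The elements $\eta_ng(z_n)c_{n,k}$ of $\mathfrak g$ give the constant fields $\xi_k$ in the limit. This is because $\eta_n/\delta(x_n)\to0$ and $Z_c(z(x))-Y_cx$ is negligible. The elements $g(z_n)(b+\gamma(x_n)b)$ tend to $b$, and give the fields
$$\zeta\mapsto\alpha b+Y_b\zeta.$$
The limit fields commute, and $\alpha b_*\in W$. Hence $Y_{b_*}\alpha b=Y_b\alpha b_*=0$, so $\alpha b\in W$ for all $b$.

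The orbit of a point $(x^0,y^0)$ under the limit fields is therefore
$$(s,b)\mapsto\Big(x^0+\sum_ks_k\xi_k+\alpha b,\ e^by^0\Big).$$
If all $y^0_j\neq0$, the $p$ limit fields are independent at this point. Choose $\xi_0\neq0$ in the image of $\alpha$, and choose a basis $\mathcal B$. Consider the $p+1$ linear forms $\langle\cdot,\xi_k\rangle$, for $0\le k\le r$, and $y_j$, for $j\in\mathcal B$. Up to additive constants and nonzero factors, they restrict on the orbit to
$$\langle\alpha b,\xi_0\rangle,\qquad s_1,\dots,s_r,\qquad e^{w_j(b)}\quad(j\in\mathcal B).$$
The first function is a nonzero linear form in $b$. Exponentials with distinct linear exponents are linearly independent over the polynomials. So these $p+1$ functions are algebraically independent, contradicting Lemma 5.1. This proves the claim.

Replace $y$ by $y-y(x)$, and $g$ by $g\circ(I+\gamma(x)\operatorname{pr}_{\mathfrak b})$. These changes are flat on $\Sigma\times N\supset S$. Now $Z_b=0$ on $W$ for all $b\in\mathfrak b$.

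*Tangency.* We have $[Z_v,Z_{b_*}]=Z_{Kv}$, where
$$Kv=g^{-1}\big((Z_vg)b_*-(Z_{b_*}g)v\big),\qquad K(0)=0.$$
At $x\in W$, the $N$-component of this identity reads
$$\partial_yZ_{b_*}^N(x)\,Z_v^N(x)=Z^N_{K(x)v}(x).$$
The matrix on the left is close to the invertible map $Y_{b_*}|_N$, and $K(x)$ is small. So the norm of the linear map $v\mapsto Z_v^N(x)$ is at most half of itself. It is therefore zero. ∎

## 6. Period functions along $W$

### 6.1. Flows with complex times

A *formal point* is a formal power series $u$, in finitely many variables, with coefficients in $V_{\mathbb C}$ and real constant term $u_0$ near $0$. Smooth functions are evaluated at $u$ by Taylor expansion at $u_0$.

Let $\tau$ be a series in the same variables, with coefficients in $\mathfrak g_{\mathbb C}$, such that $X_{\operatorname{Im}\tau_0}(u_0)=0$. By commutativity, $X_{\operatorname{Im}\tau_0}$ vanishes along the orbit of $u_0$. So the problem
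$$\dot u(s)=X_\tau(u(s)),\qquad u(0)=u$$
has a unique solution in formal points. Its constant term is the real trajectory $\phi^{s\operatorname{Re}\tau_0}(u_0)$, and its other coefficients solve successive linear differential equations. Put $\phi^\tau(u)=u(1)$. We use this only for real trajectories of bounded time starting near $0$.

The coefficients of $\phi^\tau(u)$ depend smoothly on smooth parameters in the data. They depend holomorphically on holomorphic parameters that leave the real trajectory unchanged.

Identities for real flows extend to this setting. To see this, replace $u$ and $\tau$ by $\operatorname{Re}u+\lambda\operatorname{Im}u$ and $\operatorname{Re}\tau+\lambda\operatorname{Im}\tau$. The real trajectory does not depend on $\lambda$, so all coefficients are entire in $\lambda$. An identity valid for small real $\lambda$ thus holds at $\lambda=i$. In particular,
$$\phi^{\tau+\tau'}(u)=\phi^\tau(\phi^{\tau'}(u)),\qquad G_i(u,\phi^\tau(u))=0. \tag{6.1}$$

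Call a $\mathfrak g_{\mathbb C}$-valued series $\tau$ along $W$ *admissible* if $\operatorname{Im}\tau(x,0)\in g(x,0)\mathfrak b$. By Proposition 5.2, we can then take $u=z=(x,y)$, with $y$ formal. This gives a series $\Phi=\phi^\tau(z)$ along $W$ whose constant term lies in $W$. The same continuation argument gives
$$D\Phi\cdot X_v=\sum_j(v_j+X_v\tau_j)\,X_j(\Phi). \tag{6.2}$$

For $v\in\mathfrak c\oplus\mathfrak b_{\mathbb C}$ with bounded $\mathfrak c$-component, put $\Psi(z,v)=\phi^{g(z)v}(z)$. Its coefficients are smooth in $(x,v)$ and entire in the $\mathfrak b_{\mathbb C}$-component of $v$. Its constant term does not depend on that component. Moreover,
$$\Psi(z,v)-e^vz\quad\text{is negligible.} \tag{6.3}$$
For bounded real $v$, this follows from (3.1) and (3.2), because $\Psi(\cdot,v)$ is the Taylor series of the first component of $\tilde\phi^v\circ H=H^{-v}\circ e^v$. The general case follows by analytic continuation.

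### 6.2. Construction of the periods

**Proposition 6.1.** *Let $\ell\in\Lambda$ belong to $\mathfrak k$ or to $i(\mathfrak a\cap\mathfrak b)$. There is an admissible series $\tau$ along $W$ such that $\tau-g\ell$ is negligible and*
$$\phi^\tau(z)=z,\qquad X_v\tau=0\quad(v\in\mathfrak g).$$
*It is real in the first case and purely imaginary in the second.*

*Proof.* We seek $\tau=g(\ell+\sigma)$. Fix a basis $\mathcal B$ and put
$$U_{\mathcal B}=\{\zeta\in N_{\mathbb C}:\ |\zeta_j|<2\text{ for all }j,\quad|\zeta_j|>\tfrac12\text{ for }j\in\mathcal B\}.$$
Substitute $z=(x,t\zeta)$, where $t$ is formal and $\zeta\in U_{\mathcal B}$. At first we allow
$$\sigma=\sum_{d\ge0}t^d\sigma_d(x,\zeta),$$
with coefficients holomorphic in $\zeta$ and with $\sigma_0\in\mathfrak c\oplus\mathfrak b_{\mathbb C}$. Put
$$\varepsilon=\Psi(z,\ell+\sigma)-z.$$
Its $N$-components $\varepsilon_j$ are divisible by $t$. If $N=0$, there are no variables $t,\zeta$, the basis is empty, and only $\sigma_0$ occurs.

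**Step 1: we solve $p$ of the $m$ equations.** Consider the system
$$\vartheta_x(\varepsilon)=0,\qquad\frac{\varepsilon_j}{t\zeta_j}=0\quad(j\in\mathcal B). \tag{6.4}$$
For constant $\sigma=c+b\in\mathfrak c\oplus\mathfrak b_{\mathbb C}$, write its left side as $\sum t^d\mathcal F_d(x,\zeta,\sigma)$. By (6.3) and $e^\ell=I$, this differs by a negligible series from
$$\Big(\vartheta_x(e^cx-x),\ \big(e^{w_j(c+b)}-1\big)_{j\in\mathcal B}\Big).$$
All estimates here are uniform in $\zeta\in U_{\mathcal B}$.

The first block of $\mathcal F_0$ is real and depends only on $(x,c)$. Its derivative at $c=0$ is a negligible perturbation of $\mathcal A(x)$. Lemma 4.2 gives a real negligible zero $c_0(x)$.

The ordinary implicit function theorem then gives a zero $b_0(x,\zeta)$ of the second block. It is holomorphic in $\zeta$. It is negligible because that block is negligible at $b=0$.

At $\sigma_0=c_0+b_0$, the Jacobian $J=\partial_\sigma\mathcal F_0$ is block triangular and has moderate inverse. For $d\ge1$, the coefficient of $t^d$ in (6.4) reads
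$$J\sigma_d=-\mathcal F_d(x,\zeta,\sigma_0)+R_d.$$
Here $R_d$ is a polynomial in $\sigma_1,\dots,\sigma_{d-1}$ without constant term, whose coefficients are smooth in $x$ and holomorphic in $\zeta$. By induction, each $\sigma_d$ is uniquely determined and negligible.

The matrix $J$ is the same for every $d$, so all the $\sigma_d$ are defined on one ball in $W$. Any two negligible solutions of (6.4) have the same $\sigma_0$ on a small ball, and hence agree to all orders on that ball.

**Step 2: the integrals give the other $q$ equations.** By Hadamard's lemma,
$$G_i(z,z')=M_i(z,z')\cdot(z'-z),$$
with $M_i$ smooth and $M_i(z,z)=\omega_i(z)$. By (6.1) and (6.4), the vector $\varepsilon$ satisfies the $m$ linear equations
$$M_i(z,z+\varepsilon)\,\varepsilon=0\ \ (i\le q),\qquad\vartheta_x(\varepsilon)=0,\qquad\varepsilon_j=0\ \ (j\in\mathcal B).$$
Let $\Delta(x,\zeta,t)$ be their determinant.

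Let $\Theta$ be the wedge product of the $r$ components of $\vartheta_x$ and the forms $dy_j$, $j\in\mathcal B$. Let $\Delta^0(x,y)$ be the coefficient of the top-degree form $\Omega\wedge\Theta$. Since $\varepsilon$ is negligible, $\Delta$ differs from $\Delta^0(x,t\zeta)$ by a negligible series.

The function $\Delta^0$ is not flat at $0$. Indeed, contracting $\Omega\wedge\Theta$ with $Z_1\wedge\dots\wedge Z_p$ gives $\pm\Theta(Z_1,\dots,Z_p)\,\Omega$. By (4.1), the Taylor series of $\Theta(Z_1,\dots,Z_p)$ at $0$ is a nonzero multiple of
$$\det\mathcal A(x)\prod_{j\in\mathcal B}y_j,$$
which is a nonzero polynomial.

Hence, for some $d$ and some $\zeta^0\in U_{\mathcal B}$, the coefficient of $t^d$ in $\Delta(x,\zeta^0,t)$ is not flat at $x=0$. It is nonzero for $x$ in a dense subset of a small ball. For such $x$, the determinant $\Delta$ is a nonzero element of the integral domain $\mathcal O(U_{\mathcal B})[[t]]$, so $\varepsilon=0$. By continuity, $\varepsilon=0$ on the whole ball.

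**Step 3: the coefficients are polynomials in $\zeta$.** By Step 2, the solution for one basis solves (6.4) for every other basis, on the common domain $\{\frac12<|\zeta_j|<2\text{ for all }j\}$. By uniqueness, all these solutions agree there.

Each index $j$ is omitted by some basis $\mathcal B$, and the solution for that basis is holomorphic across $\zeta_j=0$. So the Laurent expansion of $\sigma_d(x,\cdot)$ contains no negative powers.

For $|\mu|=1$, the substitution $(t,\zeta)\mapsto(t/\mu,\mu\zeta)$ preserves the equations. Uniqueness gives
$$\sigma_d(x,\mu\zeta)=\mu^d\sigma_d(x,\zeta).$$
Thus $\sigma_d$ is a homogeneous polynomial of degree $d$ in $\zeta$. Its coefficients are negligible by Cauchy's formula. So $\sigma=\sum\sigma_d(x,y)$ is a negligible series along $W$. The series $\tau=g(\ell+\sigma)$ is admissible and satisfies $\phi^\tau(z)=z$.

**Step 4: reality and invariance.** The series $\bar\tau$ and $-\bar\tau$ satisfy the same equation. If $\bar\ell=\pm\ell$, uniqueness gives $\bar\tau=\pm\tau$ with the same sign.

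Applying (6.2) with $\Phi=z$ gives $\sum_j(X_v\tau_j)X_j=0$. Since $X_1\wedge\dots\wedge X_p$ is nowhere flat near $0$, it follows that $X_v\tau=0$. ∎

## 7. End of the proof of Theorem 1

Put $\mathfrak h=\mathfrak k\oplus(\mathfrak a\cap\mathfrak b)$. Choose a complement $\mathfrak a'$ of $\mathfrak a\cap\mathfrak b$ in $\mathfrak a$, so that $\mathfrak g=\mathfrak h\oplus\mathfrak a'$.

**Lemma 7.1.** *After changing $g$ and the coordinates by maps flat on $S$, the defect $E_v$ of $H=(\mathrm{id},g)$ is flat on $W$ for all $v\in\mathfrak h$.*

*Proof.* By §2.4, the space $\mathfrak h_{\mathbb C}$ has a basis $\ell_1,\dots,\ell_n$ of elements to which Proposition 6.1 applies. Let $\tau_k$ be the corresponding series. Define a matrix series $g'$ by $g'\ell_k=\tau_k$ and $g'|_{\mathfrak a'}=g|_{\mathfrak a'}$. It is real, and $g'-g$ is negligible.

For $\theta=\sum\theta_k\ell_k$ with real $\theta_k$, put $\Phi_\theta=\phi^{g'\theta}(z)$. By (6.1), this is $1$-periodic in each $\theta_k$. By (6.1), (6.2) and the invariance of the $\tau_k$,
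$$D\Phi_\theta\cdot X_{\tau_k}=\partial_{\theta_k}\Phi_\theta.$$
Define
$$\psi=\operatorname{Re}\int_{[0,1]^n}e^{-\theta}\,\Phi_\theta\;d\theta_1\cdots d\theta_n.$$
Integration by parts, followed by linearity in $v$ and taking real parts, gives
$$D\psi\cdot X_{g'v}=Y_v\psi\qquad(v\in\mathfrak h),$$
where $Y_v$ acts as a matrix. By (6.3), the series $\psi-z$ is negligible. Its constant term lies in $W$.

Use (B) to realize $\psi-z$ and $g'-g$ by smooth maps flat on $S$. Take $\psi$ as new coordinates; this preserves $W$. For $u,v\in\mathfrak h$ we now have, as series along $W$,
$$X_{g'v}=Y_v,\qquad Y_u(g'v)=0.$$

The torus $\{e^\theta\}$ acts on complex series along $W$, since it acts by real rotations on $x$ and linearly on $y$. Replace the series $g'$ by the real part of the average of $g'\circ e^\theta$. This leaves $g'|_{\mathfrak h}$ unchanged and makes all of $g'$ invariant under $Y_{\mathfrak h}$. The change is negligible, because
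$$g'\circ e^\theta-g'=\int_0^1(Y_\theta g')\circ e^{s\theta}\,ds$$
is negligible by (4.1). One more application of (B) finishes the proof. ∎

**Lemma 7.2.** *There is a smooth moderate map $\kappa:W\setminus\Sigma\to\mathfrak a'$ such that*
$$Y_u\kappa=0\quad(u\in\mathfrak h),\qquad Y_u\kappa=-u\quad(u\in\mathfrak a').$$
*For $|x|\le1$ and $0\le s\le1$, it satisfies*
$$|\kappa(x)|\le C\log\frac1{\delta(x)},\qquad|e^{s\kappa(x)}x|\le|x|,\qquad\delta(e^{s\kappa(x)}x)\le C\delta(x)^{1/M}.$$

*Proof.* Consider the function
$$v\mapsto|e^vx|^2=\sum e^{2\lambda_i(v)}|x_i|^2\qquad(v\in\mathfrak a').$$
By Lemma 4.1(2) and compactness, there is $\epsilon>0$ with $\max_{i\in I}\lambda_i(v)\ge\epsilon|v|$ for all $I\in\mathcal I$ and $v\in\mathfrak a'$. Hence
$$|e^vx|\ge\delta(x)\,e^{\epsilon|v|}.$$
The Hessian of the function is $u\mapsto4|Y_ue^vx|^2$, which is positive definite by Lemma 4.1(1). So there is a unique minimum point $\kappa(x)$, and it is smooth in $x$.

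The action of $\mathfrak h$ preserves each $|x_i|$, and $\kappa(e^ux)=\kappa(x)-u$ for $u\in\mathfrak a'$. This gives the two identities. The three bounds follow, in order, from the last display, from convexity, and from Lemma 4.1(3).

Lemma 4.1(3) also gives $\delta(e^\kappa x)\ge C^{-1}\delta(x)^M$. So the inverse Hessian at the minimum is $O(\delta^{-2M})$. All partial derivatives of $|e^vx|^2$ at $v=\kappa(x)$ are $O(e^{C|\kappa|})$, hence bounded by powers of $1/\delta$. Implicit differentiation shows that $\kappa$ is moderate. ∎

Take $H$ as in Lemma 7.1, and apply §3.1 in the present coordinates. For small $x\in W\setminus\Sigma$ and $y$ near $0$, put
$$H'(x,y)=H^{\kappa(x)}(x,y).$$
By (3.1), (3.2) and Lemma 7.2, every derivative of $H'-H$ at $(x,0)$ is
$$O\big(\delta(x)^{-A+n/M}\big)\qquad\text{for all }n,$$
where $A$ depends on the derivative but not on $n$. So the Taylor series of $H'-H$ in $y$ extends to a negligible series along $W$.

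The same estimate gives
$$H^{s\kappa}(e^{(1-s)\kappa}x)-H(e^{(1-s)\kappa}x)=O(\delta(x))\qquad(0\le s\le1).$$
Since $|e^{(1-s)\kappa}x|\le|x|$, the defining trajectory stays in $\mathcal U$ for small $x$. By (3.3) and the chain rule, the defect of $H'$ near $(x,0)$ is
$$DH'\cdot Y_u-\tilde X_u\circ H'=E^{\kappa}_{u+Y_u\kappa}\qquad(u\in\mathfrak g).$$
By Lemma 7.2, $u+Y_u\kappa$ is the $\mathfrak h$-component of $u$. By Lemma 7.1, this defect is therefore flat on $W\setminus\Sigma$. By density, it vanishes as a series along $W$.

Applying (B) to $H'-H$ shows that $S\cup W$ is good. This contradicts the maximality of $S$. Hence $V$ is good, and Theorem 1 is proved. ∎

## 8. Proofs of the corollaries

Corollary 3 is the case $p=1$, $Q_i=1$ of Theorem 1. For singular points of positive rank we need one further consequence of the theorem.

**Lemma 8.1.** *Let $X$ satisfy the hypothesis and condition (a) of Theorem 1. Let $\beta_v$ be smooth germs, linear in $v$, with $X_u\beta_v=X_v\beta_u$. Then*
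$$\beta_v=X_v\varphi+c_v$$
*for a smooth germ $\varphi$ and smooth first integrals $c_v$.*

*Proof.* On $V\times\mathbb R$, the $p+1$ fields $X_j+\beta_j\,s\partial_s$ and $s\partial_s$ commute. They satisfy the hypothesis and condition (a) of Theorem 1, with the same $q$ integrals.

Let $s'$ be the last linearizing coordinate. Each of these fields multiplies $s'$ by a first integral. For $s\partial_s$, that integral equals $1$ at the origin, so $s'$ vanishes on $\{s=0\}$. Since $ds'(0)=ds$, we can write $s'=se^{-\varphi(z,s)}$.

The first integral attached to $X_v+\beta_v\,s\partial_s$ is then
$$\beta_v-(X_v+\beta_v\,s\partial_s)\varphi.$$
Restricting to $s=0$ proves the lemma. ∎

*Proof of Corollary 2.* Let the singular point have rank $k$. Rectify $k$ of the fields as $\partial_{t_1},\dots,\partial_{t_k}$. The other fields take the form
$$X_v(z)+\sum_{l=1}^k\beta^l_v(z)\,\partial_{t_l},$$
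and the first integrals $F_i$ depend only on $z$. The fields $X_v$ form the reduced system, which has a nondegenerate fixed point.

Independence of the lowest homogeneous parts of the $F_i$ implies that $dF_1\wedge\dots\wedge dF_q$ is not flat. By Theorem 1, we may assume $X_v=Y_{fv}$ with $f$ invariant.

Commutativity gives $X_u\beta_v^l=X_v\beta_u^l$. Write $\beta_v^l=X_v\varphi^l+c_v^l$ by Lemma 8.1, and put $t'_l=t_l-\varphi^l(z)$. The fields become
$$Y_{fv}+\sum_lc_v^l\,\partial_{t'_l},\qquad\partial_{t'_1},\dots,\partial_{t'_k}.$$
They are obtained from the $Y_v$ and the $\partial_{t'_l}$ by an invertible matrix of first integrals. In particular, the two systems have the same algebra of smooth first integrals. This is the required geometric equivalence. ∎

*Proof of Corollary 4.* Regard the family as one system on $V\times\mathbb R^d$, with the additional integrals $\theta_1,\dots,\theta_d$. Its weights are those of $X^0$, together with zeros. The form $\Omega\wedge d\theta_1\wedge\dots\wedge d\theta_d$ is not flat. Theorem 1 gives linearizing coordinates $\psi$ and an invariant matrix $f$.

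The linear parts of this system are semisimple, take values in $V$, and restrict to $Y_v$ on $V$. Let $\Pi$ be the projection onto $V$ along an invariant complement, and put $z'=\Pi\psi$. Then $(z',\theta)$ is a coordinate system, with $X_v^\theta z'=Y_{fv}z'$ and $X_v^\theta f=0$. This is the assertion. ∎
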